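\documentclass[10pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\title{\bf A Short Proof for List Colouring of Graphs\\ with at Most {\boldmath $2\chi$} Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{observation}[theo]{Observation}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\vspace{2ex}}

\begin{document}
\maketitle

\begin{abstract}
Reed and Sudakov showed that, for each $0<\epsilon<1$, every sufficiently large graph $G$ with at most $(2-\epsilon)\chi(G)$ vertices has list chromatic number $\chi(G)$. We give a short inductive proof which uses only Hall's Theorem and applies to every graph with
$$|V(G)|\,\le\,2\chi(G).$$
An analysis of the case of equality extends the proof to $2\chi(G)+1$ vertices. This gives a short proof of Ohba's conjecture, first established by Noel, Reed and Wu.
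\end{abstract}

\section{Introduction}\label{intro}

A theorem first obtained by the probabilistic method sometimes has an elementary proof, once a suitable induction hypothesis is found. This paper gives such a proof for a theorem of Reed and Sudakov on list colouring.

Suppose that each vertex $v$ of a graph $G$ is given a finite list $L(v)$ of colours. A proper colouring of $G$ is {\em acceptable} if the colour of each $v$ lies in $L(v)$. The {\em list chromatic number} $\chi^l(G)$ is the least $k$ such that an acceptable colouring exists whenever all lists have at least $k$ colours. The notion goes back to Vizing \cite{viz} and to Erd\H{o}s, Rubin and Taylor \cite{ert}. Taking all lists equal shows that $\chi^l(G)\ge\chi(G)$, but $\chi^l$ is unbounded even on bipartite graphs \cite{ert}. One therefore asks which graphs satisfy $\chi^l=\chi$; see \cite{survey} for a recent survey.

Ohba \cite{ohba} conjectured that equality holds whenever $|V(G)|\le 2\chi(G)+1$. No larger bound is possible: for even $k$, the complete $k$-partite graph with one part of size four and all others of size two has $\chi^l>k$ \cite{eoos}. Ohba proved equality for graphs with at most $\chi+\sqrt{2\chi}$ vertices, and Reed and Sudakov \cite{rs1} raised this to $\frac53\chi-\frac43$. In \cite{rs2} they showed that for each $0<\epsilon<1$ there is an $n_0$ such that
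$$n_0\le |V(G)|\le(2-\epsilon)\chi(G)\quad\mbox{implies}\quad\chi^l(G)=\chi(G).$$
Their proof combines bounds for Zarankiewicz's problem, a two-stage random colouring and a martingale inequality.

The full conjecture was proved by Noel, Reed and Wu \cite{nrw}. They repair colourings in which some vertices receive frequently occurring colours from outside their lists, construct such colourings by a three-phase greedy procedure, and then count the frequent colours in a counterexample with maximal lists. Building on that work, Zhu and Zhu \cite{zz} determined the exceptional graphs with $2\chi+2$ vertices.

We give a direct proof of the following statement. It contains the theorem of \cite{rs2}, with $n_0=1$ for every $\epsilon$.

\begin{theo}\label{main}
If $|V(G)|\le 2\chi(G)$, then $\chi^l(G)=\chi(G)$.
\end{theo}

The proof is an induction on complete multipartite graphs with lists of unequal sizes. The closest earlier argument is that of Kozik, Micek and Zhu \cite{kmz}, adapted in \cite{zz}. It treats parts of size at most three, using lower bounds on sums of list sizes within a part and on the list sizes of suitably ordered one-vertex parts. We extend their sum inequalities to parts of any size, and replace the ordering by Hall's condition with a surplus. The new point is that at most $\chi$ colours are critical for this condition, and that this is few enough for the induction to continue.

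In Section \ref{key} we reduce Theorem \ref{main} to a key lemma and outline its proof, which is given in Section \ref{details}. Section \ref{onemore}, which is not needed for Theorem \ref{main}, extends the argument to Ohba's conjecture. We close with some remarks in Section \ref{remarks}.

\section{The key lemma}\label{key}

For a set $X$ of vertices, write $L(X)=\bigcup_{v\in X}L(v)$. The only result we quote is Hall's Theorem \cite{hall}: the vertices of a set $Y$ can be given distinct colours from their lists if and only if $|L(X)|\ge|X|$ for all $X\subseteq Y$. We begin with a well-known consequence, versions of which appear in \cite{kie,rs1,rs2,nrw}.

\begin{lemma}\label{pot}
Suppose that $G$ has no acceptable colouring from the lists $L$, but every proper induced subgraph of $G$ has one. Then $|L(V(G))|<|V(G)|$.
\end{lemma}

\noindent{\bf Proof.}\, By Hall's Theorem some set $W$ of vertices has $|L(W)|<|W|$. Choose $W$ maximal. Every non-empty $U\subseteq V(G)-W$ satisfies $|L(W\cup U)|\ge|W|+|U|$, and so $|L(U)-L(W)|\ge|U|$. By Hall's Theorem again, the vertices outside $W$ can be given distinct colours from their lists, none of them in $L(W)$. An acceptable colouring of $G[W]$ would therefore extend to $G$. Hence $W=V(G)$. \proofend

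In a complete multipartite graph, we call a vertex a {\em singleton} if it forms a part by itself, and we call a part {\em large} if it has at least two vertices.

\vskip 2ex
\noindent{\bf Proof of Theorem \ref{main}.}\, Let $k=\chi(G)$ and $n=|V(G)|\le 2k$, and let all lists have at least $k$ colours. Fix a proper $k$-colouring and add all missing edges between different colour classes. It suffices to find an acceptable colouring of the resulting complete $k$-partite graph. Let $b$ be its number of large parts. Each list has at least $k\ge n/2$ colours. The sizes of any $r$ lists add up to at least $rk\ge n+(r-2)k$. Finally, a non-empty set $X$ of singletons has $|L(X)|\ge k\ge|X|+b$. So the theorem follows from the next lemma. \proofend

\begin{lemma}\label{keylemma}
Let $G$ be a complete multipartite graph with $n$ vertices and $k$ parts, of which $b$ are large. Suppose that the lists $L(v)$ satisfy the following conditions.
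\begin{enumerate}
\item[{\rm (1)}] $|L(v)|\ge n/2$ for every vertex $v$.
\item[{\rm (2)}] $\sum_{v\in R}|L(v)|\ge n+(|R|-2)k$ for every stable set $R$ with $|R|\ge2$.
\item[{\rm (3)}] $|L(X)|\ge|X|+b$ for every non-empty set $X$ of singletons.
\end{enumerate}
Then $G$ has an acceptable colouring.
\end{lemma}

\noindent{\bf Proof Overview.}\, To {\em spend} a colour $c$ on a stable set $Q$, all of whose lists contain $c$, is to delete $Q$ from the graph and $c$ from all remaining lists. An acceptable colouring of what is left extends to $G$ by giving $Q$ the colour $c$. We look for a way to spend a colour which preserves (1)--(3), where $n$, $k$ and $b$ always refer to the graph at hand.

Spending a colour on a whole large part always works. If this is not possible, we spend a colour on as many vertices as we can. This preserves (1) and (2), provided we colour at least two vertices. It also preserves (3), provided the colour avoids every set $L(X)$ for which (3) holds with equality. We show that this last restriction excludes at most $k$ colours, and (2) then supplies a colour we can use.

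Deleting vertices may create new singletons. The following observation takes care of them.

\begin{observation}\label{obs}
Suppose that $G$ satisfies {\rm (3)}. Let $G'$ be an induced subgraph with the same lists, in which every singleton that is not a singleton of $G$ has at least $b$ colours. Then $G'$ satisfies {\rm (3)}.
\end{observation}

\noindent{\bf Proof.}\, Let $G'$ have $b'$ large parts. Let $X$ be a non-empty set of singletons of $G'$, and let $X_0$ consist of those which are singletons of $G$. The vertices of $X-X_0$ come from distinct large parts of $G$ which are no longer large, so $|X-X_0|\le b-b'$. Moreover $|L(X)|\ge|X_0|+b$, by (3) if $X_0\ne\emptyset$ and by assumption otherwise. Thus $|L(X)|\ge|X|+b'$. \proofend

\section{Completing the proof}\label{details}

Take a counterexample to Lemma \ref{keylemma} with $n$ minimum. Let $s=k-b$ be the number of singletons and let $C=L(V(G))$. We have $b\ge1$, since for $b=0$ condition (3) is Hall's condition. By (1), every list has at least $n/2\ge b$ colours.

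\vskip 1.5ex
\noindent{\bf Step 1.} {\em $|C|<n$.}

Passing to an induced subgraph increases neither $n$ nor $k$, so it preserves (1) and (2). It preserves (3) by Observation \ref{obs}. Thus every proper induced subgraph has an acceptable colouring, and Lemma \ref{pot} applies.

\vskip 1.5ex
\noindent{\bf Step 2.} {\em No colour is on all the lists of a large part. Moreover, $n>s+2b$.}

If there is such a colour, spend it on that part. Then $n$ drops by at least two, $k$ and $b$ drop by one, and each list loses at most one colour. So (1) and (3) persist, and so does (2), because
$$n+(|R|-2)k-|R|=(n-2)+(|R|-2)(k-1).$$
This contradicts minimality. By (1) and Step 1 any two lists intersect. Hence every large part has at least three vertices, and $n\ge s+3b>s+2b$.

\vskip 1.5ex
Call a non-empty set $X$ of singletons {\em tight} if $|L(X)|=|X|+b$. Let $F$ be the union of the sets $L(X)$ over all tight $X$, with $F=\emptyset$ if there are none.

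\vskip 1.5ex
\noindent{\bf Step 3.} {\em $|F|\le k$.}

Let $X$ and $Y$ be tight. By Step 2 and (1),
$$s+2b<n\le|L(X)|+|L(Y)|=|X|+|Y|+2b,$$
so $X$ and $Y$ intersect. Now the standard uncrossing argument of matching theory (see \cite{lp}) applies. Using (3) for $X\cap Y$, we get
\begin{equation}\label{uncross}
|L(X\cup Y)|\le|L(X)|+|L(Y)|-|L(X\cap Y)|\le|X\cup Y|+b,\tag{$*$}
\end{equation}
so $X\cup Y$ is tight. Consequently the union of all tight sets is tight or empty, and $|F|\le s+b=k$.

\vskip 1.5ex
\noindent{\bf Step 4.} {\em Some colour can be spent so that {\rm (1)--(3)} persist.}

Let $P$ be a large part and put $p=|P|$. By Step 2, each colour is on at most $p-1$ of the lists of $P$. If each colour outside $F$ were on at most one of them, then Steps 1 and 3 would give
\begin{equation}\label{count}
\sum_{v\in P}|L(v)|\le(p-1)|F|+|C-F|=(p-2)|F|+|C|<(p-2)k+n,\tag{$**$}
\end{equation}
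contrary to (2). So some colour $c\notin F$ is on two lists of $P$. Let $Q$ be a largest stable set of $G$ all of whose lists contain $c$, and spend $c$ on $Q$.

Condition (1) persists because $|Q|\ge2$. In (2), the left side drops by at most $|Q|$, by the choice of $Q$, and the right side drops by at least $|Q|$. For (3), first remove $c$ from all lists of $G$. This preserves (3), since $c\notin L(X)$ for every tight $X$. Then delete $Q$. A new singleton lies in the same part as $Q$, so by the choice of $Q$ its list did not contain $c$, and it still has at least $b$ colours. By Observation \ref{obs}, (3) persists.

\vskip 1.5ex
By minimality, the graph left after Step 4 has an acceptable colouring, and therefore so does $G$. This contradiction proves Lemma \ref{keylemma}, and with it Theorem \ref{main}. \proofend

\section{One more vertex}\label{onemore}

We now show that the same induction gives the theorem of Noel, Reed and Wu.

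\begin{theo}[\cite{nrw}]\label{ohba}
If $|V(G)|\le 2\chi(G)+1$, then $\chi^l(G)=\chi(G)$.
\end{theo}

A complete $k$-partite graph with $n\le 2k+1$ vertices and lists of size at least $k$ satisfies the hypotheses of the next lemma. For (4), note that $n\le 2k$ if all parts have size at most two. So it suffices to prove the lemma.

\begin{lemma}\label{sharp}
Lemma \ref{keylemma} remains true if {\rm (1)} and {\rm (2)} are replaced by the following conditions.
\begin{enumerate}
\item[{\rm (1$'$)}] $|L(v)|\ge(n-1)/2$ for every vertex $v$.
\item[{\rm (2$'$)}] $\sum_{v\in R}|L(v)|\ge n-1+(|R|-2)k$ for every stable set $R$ with $|R|\ge2$.
\item[{\rm (4)}] If all parts have size at most two, then $|L(u)|+|L(v)|\ge n$ for every part $\{u,v\}$ of size two.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}\, Take a counterexample with $n$ minimum, and define $s$, $C$, tight sets and $F$ as before. Again $b\ge1$. Every list has at least $\lceil(n-1)/2\rceil\ge b$ colours. Thus every proper induced subgraph satisfies (1)--(3), and Lemmas \ref{keylemma} and \ref{pot} give $|C|\le n-1$.

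No colour is on all the lists of a large part. Indeed, by the computation in Step 2, spending it there would preserve (1$'$), (2$'$), (3) and (4) if the part has two vertices, and would leave an instance satisfying (1)--(3) if it has more. In particular, the two lists of a part of size two are disjoint, so their sizes add up to less than $n$. Fix a largest part $P$. By (4), its size $p$ is at least three.

Suppose that we spend a colour $c$ on a largest stable set $Q$ whose lists contain $c$, and that $|Q|\ge2$. Then (1$'$) and (2$'$) persist, as in Step 4. A part of size two in the new graph is either a part of $G$ or the remainder of the part containing $Q$. In both cases at most one of its lists contained $c$, so its list sizes still add up to at least $n-2\ge n-|Q|$. Thus (4) holds as well, and we have a contradiction whenever (3) persists. This happens in each of the following situations.

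\begin{enumerate}
\item[(a)] {\em Some $c\notin F$ is on two lists of $P$.} Here (3) persists exactly as in Step 4.

\item[(b)] {\em For some $w\in P$, a colour $c$ is on all the lists of $P-w$, and no tight $X$ has $L(w)\cup\{c\}\subseteq L(X)$.} Here $c\notin L(w)$. We may take $Q=P-w$, since $P$ is a largest part and no large part has a common colour. Then $b$ drops by one and $w$ becomes a singleton. Condition (3) persists for sets not containing $w$, which lose at most one colour, and it holds for $\{w\}$, since $|L(w)|\ge b$. If $X$ is a non-empty set of singletons of $G$, then $L(X)\cup L(w)\cup\{c\}$ has more than $|X|+b$ elements, whether or not $X$ is tight. So $X\cup\{w\}$ keeps at least $|X|+b=(|X|+1)+(b-1)$ colours, as required.
\end{enumerate}

It remains to show that (a) or (b) occurs. By \eqref{uncross}, distinct maximal tight sets are disjoint.

\vskip 1.5ex
\noindent{\bf Case 1.} {\em There is at most one maximal tight set.}

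Then $|F|\le k$. If (a) fails, then (2$'$) and the count in \eqref{count} give
$$n-1+(p-2)k\le\sum_{v\in P}|L(v)|\le(p-2)|F|+|C|\le(p-2)k+n-1.$$
So equality holds throughout. As $p\ge3$, it follows that $|F|=k$ and $|C|=n-1>k$. Also, each colour of $F$ is on exactly $p-1$ lists of $P$, and each colour of $C-F$ is on exactly one. Choose $w\in P$ with $L(w)\not\subseteq F$. Subtracting (2$'$) for $P-w$ from the equality for $P$ gives $|L(w)|\le k$. Hence some $c\in F$ is missing from $L(w)$. This colour is on all the lists of $P-w$, and since $L(w)\not\subseteq F$ we are in situation (b).

\vskip 1.5ex
\noindent{\bf Case 2.} {\em There are distinct maximal tight sets $X_1$ and $X_2$.}

They are disjoint, so by (1$'$),
$$n-1\le|L(X_1)|+|L(X_2)|=|X_1|+|X_2|+2b\le s+2b\le n-(p-2).$$
Thus $p=3$, every singleton lies in $X_1\cup X_2$, and $|L(X_1)|=|L(X_2)|=(n-1)/2$. In particular there is no third maximal tight set, so every tight $X$ has $|L(X)|\le(n-1)/2$. By (2$'$), the three list sizes of $P$ add up to more than $|C|$. So some colour $c$ is on two of these lists, and it is missing from the third, say $L(w)$. Then $|L(w)\cup\{c\}|>(n-1)/2$, and we are again in situation (b). \proofend

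\section{Concluding remarks}\label{remarks}

Steps 1 and 2 are familiar from \cite{rs2,nrw}, and the idea of spending a colour on as many vertices as possible was suggested by the greedy procedure of \cite{nrw}. Both of those proofs work to set aside $k$ colours that the singletons can use flexibly. Condition (3) removes the need for this: the set $F$ is read off from the current lists, and may change after each colour is spent.

The proof of Lemma \ref{keylemma} yields a polynomial time algorithm when the partition is given. A maximum matching finds a set $W$ which serves in Lemma \ref{pot}. To test (3), one checks, for each singleton $x$, whether the singletons can be given distinct colours after $x$ is replaced by $b+1$ copies.

The on-line version of Theorem \ref{main}, in which the lists are revealed one colour at a time, was conjectured by Huang, Wong and Zhu \cite{hwz}, and was proved in \cite{kmz} for graphs with no stable set of size four. Our argument does not settle it, because both Lemma \ref{pot} and the choice of $c$ in Step 4 require the lists to be known in advance. It would be interesting to find a substitute for (3) that can be maintained on-line.

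\end{document}
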